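\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\SL}{\mathrm{SL}_2(\C)}

\title[The wave equation with data on disjoint sets]{Inverse problem for the wave equation with data on disjoint sets: non-uniqueness and the role of nonlocal attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of a compact Riemannian manifold from the hyperbolic Dirichlet-to-Neumann map when sources and receivers occupy disjoint parts of the boundary. Lassas and Oksanen proved uniqueness under a controllability or a spectral condition. We show that uniqueness fails in general. In every dimension $n\geq2$ we construct arbitrarily large finite families of smooth, pairwise non-isometric metrics with the same data for all times, although the source and receiver sets together cover the boundary. The same happens for sound speeds in a Euclidean shell and for interior data on closed manifolds, and a uniform Caputo attenuation does not help. In contrast, we prove that a Caputo attenuation confined to a ball, in a known region next to the sources, restores uniqueness on every compact connected manifold with boundary, from data which are disjoint both in space and in time.
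\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact and connected Riemannian manifold of dimension $n\geq2$ with nonempty boundary. We write $\Delta_g$ for its Laplace--Beltrami operator and $\nu$ for the outward unit normal. For $\alpha\in(0,1)$, let
$$\pa_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}\pa_su(s)\,ds$$
be the Caputo derivative. Given real functions $\rho,a,b,c\in C^\infty(M)$ with $\rho>0$, we consider the initial-boundary value problem
\begin{equation}\label{eq1}
\left\{\begin{aligned}
&\rho\,\pa_t^2u-\Delta_gu+a\,\pa_tu+b\,\pa_t^\alpha u+cu=0&&\text{in }(0,\infty)\times M,\\
&u=f&&\text{on }(0,\infty)\times\pa M,\\
&u(0,\cdot)=\pa_tu(0,\cdot)=0&&\text{in }M.
\end{aligned}\right.
\end{equation}
The classical wave equation is the case $\rho=1$, $a=b=c=0$. To nonempty open sets $S,R\subset\pa M$ we associate the partial Dirichlet-to-Neumann (DN) map
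$$\Lambda_{S,R}:C_0^\infty((0,\infty)\times S)\ni f\longmapsto\pa_\nu u|_{(0,\infty)\times R}.$$
This article is about the following problem.

\medskip
\textbf{(IP)} Does $\Lambda_{S,R}$ determine $(M,g)$ up to isometry when $\overline S\cap\overline R=\emptyset$?
\medskip

The question arises whenever a receiver cannot operate where a source acts. This is the case in transmission imaging, in seismic surveys between two boreholes, and near any source strong enough to damage a sensor. The term $b\,\pa_t^\alpha u$ is a standard model for power-law absorption.

For the classical wave equation with $S=R$, the manifold is determined with no geometric assumption, by the boundary control method \cite{B,BK,KK,KKL}. An analogous result at zero frequency, for $n\geq3$, was recently announced in \cite{O}. Disjoint sets are much less understood. Lassas and Oksanen proved uniqueness when $\overline S$ and $\overline R$ meet \cite{LO1}. In \cite{LO2} they answered \textbf{(IP)} positively when the wave equation is exactly controllable from $S$, and also when the normalized Dirichlet eigenfunctions satisfy the Hassell--Tao condition
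\begin{equation}\label{HT}
\lambda_k\leq C\|\pa_\nu\phi_k\|_{L^2(S)}^2,\qquad k\geq1.
\end{equation}
Lower order terms were recovered in \cite{KKLO} under exact controllability and convexity assumptions. To our knowledge it has remained open whether any such hypothesis is needed in \textbf{(IP)}.

The known negative results concern other questions. One-dimensional isospectral potentials \cite{PT} show that the potential $c$ need not be determined on a product cylinder. Daud\'e, Kamran and Nicoleau \cite{DKN1,DKN2} used such potentials, as well as a conformal gauge, to find non-isometric metrics with the same disjoint data at \emph{one} prescribed frequency. Liimatainen and Lin \cite{LL} gave counterexamples for the wave operator of \emph{time-dependent} Lorentzian metrics. A counterexample to \textbf{(IP)} requires time-independent metrics whose data agree at all frequencies.

For attenuated waves, Kian, Rezig and Uhlmann \cite{KRU} used the memory of $\pa_t^\alpha$ to recover $a$ and $c$ on a known simple manifold, from sources and measurements which occupy disjoint time intervals but the whole boundary. Other recent coefficient problems for waves with memory are treated in \cite{CHS,KU,Y}. The work \cite{KRU} suggests asking whether memory can also compensate for separation in space, when the manifold itself is unknown.

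We address both questions. We first show that the answer to \textbf{(IP)} is negative in every dimension, for the classical wave equation and for uniformly attenuated ones. We then show that the answer is positive on every manifold if the nonlocal attenuation is localized in a known region next to the sources.

The article is organized as follows. Section~\ref{s2} contains the statements. Section~\ref{s3} treats the forward problem and records the two results that we quote. Section~\ref{s4} constructs the layered media used in the counterexamples, and Section~\ref{s5} contains the proofs of the theorems. The Appendix displays the smallest of our examples and a consequence in one dimension.

\section{Main results}\label{s2}

When several media are compared, $\Lambda^j_{S,R}$ denotes the DN map of the $j$-th one. Our first result answers \textbf{(IP)}.

\begin{thm}\label{t1}
Let $(N,h)$ be any closed connected Riemannian manifold of dimension $n-1\geq1$, and set
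$$M=[0,1]\times N,\qquad S=\{0\}\times N,\qquad R=\{1\}\times N.$$
For every $m\geq2$, every $C^\infty$ neighborhood of $ds^2+h$ contains metrics $g_1,\dots,g_m$, equal to $ds^2+h$ near $\pa M$, such that the manifolds $(M,g_j)$ are pairwise non-isometric and
\begin{equation}\label{same}
\Lambda^1_{S,R}=\dots=\Lambda^m_{S,R}
\end{equation}
for the classical wave equation. The same metrics satisfy \eqref{same} for every $\alpha\in(0,1)$ and every choice of constant coefficients $\rho,a,b,c$ in \eqref{eq1}.
\end{thm}

Here $S\cup R=\pa M$, the observation time is infinite, and the metrics agree near the boundary. Thus the hypotheses of \cite{LO2} cannot simply be removed. Moreover, no bound depending only on $M$ limits the number of manifolds with given data. We exclude all isometries, including those which exchange $S$ and $R$.

As in \cite{DKN1}, we use warped products, whose data are encoded in the characteristic functions of a family of Sturm--Liouville problems. The difficulty is that the warping function enters these problems multiplied by an unbounded parameter, namely an eigenvalue of $-\Delta_h$. We therefore need profiles which are isospectral for all values of that parameter at once. We obtain them by stacking copies of one asymmetric layer and of its mirror image in different orders, and by proving identities between the corresponding products in $\SL$. This idea is inspired by the trace identities of Horowitz \cite{H} and their use by Randol \cite{Ra}. Traces do not suffice here, since we need equality of individual matrix entries.

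The construction also applies to scalar coefficients on a fixed geometry.

\begin{thm}\label{t2}
Let $n\geq2$ and $m\geq2$.
\begin{enumerate}
\item[(i)] Let $M=\{x\in\R^n:1\leq|x|\leq e\}$, with inner sphere $S$ and outer sphere $R$. There are smooth positive radial functions $\rho_1,\dots,\rho_m$, which agree near $\pa M$, such that \eqref{same} holds for the equations $\rho_j\pa_t^2u-\Delta u=0$, and the travel time metrics $\rho_j|dx|^2$ are pairwise non-isometric.
\item[(ii)] Let $M,S,R$ be as in Theorem~\ref{t1}, with $g=ds^2+h$. There are nonnegative smooth functions $q_1,\dots,q_m$, vanishing near $\pa M$ and no two of them related by an isometry of $(M,g)$, such that \eqref{same} holds when $a=q_j$ and the other coefficients are fixed constants. The same is true with $b=q_j$ in place of $a=q_j$.
\end{enumerate}
\end{thm}

In the next result the boundary may be connected or empty, and the two media differ only on a set of small volume. If there is a boundary, $\Delta_g$ is taken with the Dirichlet condition.

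\begin{thm}\label{t3}
Let $(N,h)$ be a compact connected Riemannian manifold of dimension $n-1\geq1$ and constant scalar curvature, with or without boundary. Let $M=(\R/2\Z)\times N$, let $\varepsilon\in(0,\frac12)$, and set
$$\mathcal S=\{|s|<\tfrac12-\varepsilon\}\times N,\qquad\mathcal R=\{|s-1|<\tfrac12-\varepsilon\}\times N.$$
Every $C^\infty$ neighborhood of $ds^2+h$ contains two non-isometric metrics $g_1,g_2$, equal to each other on $\mathcal S\cup\mathcal R$, with the following properties.
\begin{enumerate}
\item[(i)] The operators $-\Delta_{g_j}$ have the same eigenvalues $\lambda_k$, with multiplicities. They have corresponding orthogonal bases of eigenfunctions $\phi_k^j$, not necessarily normalized, with $\phi^1_k=\phi^2_k$ on $\mathcal S$.
\item[(ii)] For every bounded function $G$ and every $F\in L^2(M)$ vanishing outside $\mathcal S$, we have $G(-\Delta_{g_1})F=G(-\Delta_{g_2})F$ on $\mathcal R$.
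\item[(iii)] If $\pa N\neq\emptyset$, $S=\mathcal S\cap\pa M$ and $R=\mathcal R\cap\pa M$, then $\Lambda^1_{S,R}=\Lambda^2_{S,R}$ for all $\alpha$ and all constant $\rho,a,b,c$.
\end{enumerate}
\end{thm}

When $N$ is a Euclidean ball and $n\geq3$, the boundary of $M$ is connected, and $S\cup R$ misses an arbitrarily small fraction of it. The hypothesis $\overline S\cap\overline R\neq\emptyset$ of \cite{LO1} thus cannot be relaxed to closeness of the two sets. Part (ii) covers interior measurements for the wave, heat and Schr\"odinger equations and for the fractional Laplacian. Part (i) shows that the Gel'fand problem with unnormalized eigenfunctions, solved in \cite{FKU} under geometric assumptions, has a negative answer in general.

We now turn to uniqueness. Consider two media $(M_j,g_j,a_j,b_j,c_j)$, $j=1,2$, with $\rho=1$ and the same order $\alpha\in(0,1)$. We assume the following.
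\begin{enumerate}
\item[(H1)] $M_1$ and $M_2$ share a connected relatively open set $\omega$, on which $(g_1,a_1,b_1,c_1)=(g_2,a_2,b_2,c_2)$. The set $S=\omega\cap\pa M_j$ is nonempty.
\item[(H2)] $\pa M_1$ and $\pa M_2$ share a nonempty open set $R$, disjoint from $S$.
\item[(H3)] $b_j\geq0$, $b_j\not\equiv0$, and $b_j$ is supported in a smoothly embedded closed ball $K\subset\omega\setminus S$.
\end{enumerate}

\begin{thm}\label{t4}
Assume \textup{(H1)--(H3)}, and let $\varepsilon,t_0>0$ be arbitrary. If
\begin{equation}\label{t4a}
\Lambda^1_{S,R}f=\Lambda^2_{S,R}f\quad\text{on }(t_0,\infty)\times R,\qquad f\in C_0^\infty((0,\varepsilon)\times S),
\end{equation}
then $\Lambda^1_{S,S}=\Lambda^2_{S,S}$. If in addition $a_1=a_2=0$, there is an isometry $\Phi:M_1\to M_2$ which is the identity on $\omega\cup R$ and satisfies $c_1=c_2\circ\Phi$.
\end{thm}

No condition is imposed on the topology, the geodesics or the eigenfunctions of $M_j$. The sources may stop long before the measurement starts. The absorber may be as small and as weak as we like. By Theorem~\ref{t1}, whose metrics agree near $S$, the conclusion is false if the absorber is removed or is replaced by a constant $b$. The proof compares the Laplace transforms of solutions on the two sides of the negative real axis, a device that we take from \cite{JK} and from the Appendix of \cite{KRU}. Their difference is a field radiated by the absorber, which therefore acts as a source next to $S$.

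\begin{rem}
Our counterexamples are layered, have trapped geodesics, and are not real analytic. We do not know whether \textup{\textbf{(IP)}} has a positive answer for generic metrics, or for metrics with strictly convex boundary. Nor do we know whether Theorem~\ref{t4} holds with a bounded observation interval.
\end{rem}

\section{Preliminary properties}\label{s3}

\subsection{Forward problem}
For $p,z\in\C$, set
$$L(p,z)=-\Delta_g+\rho p^2+ap+c+zb.$$
This operator is Fredholm of index zero from $H^2(M)\cap H^1_0(M)$ to $L^2(M)$. When it is invertible, we define $\mathcal N(p,z)\varphi=\pa_\nu U$, where $L(p,z)U=0$ and $U|_{\pa M}=\varphi\in C^\infty(\pa M)$. Green's formula gives
\begin{equation}\label{sym}
\int_{\pa M}\psi\,\mathcal N(p,z)\varphi\,d\sigma=\int_{\pa M}\varphi\,\mathcal N(p,z)\psi\,d\sigma
\end{equation}
and, for this $U$ and every $W\in H^2(M)\cap H^1_0(M)$,
\begin{equation}\label{green}
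\int_MU\,L(p,z)W\,dV_g=-\int_{\pa M}\varphi\,\pa_\nu W\,d\sigma.
\end{equation}
A hat denotes the Laplace transform in time.

\begin{lem}\label{l1}
There is $\gamma\geq1$ such that $L(p,p^\alpha)$ is invertible for $\operatorname{Re}p\geq\gamma$. For $f\in C_0^\infty((0,\infty)\times\pa M)$, problem \eqref{eq1} has a unique solution $u\in C^\infty([0,\infty)\times M)$, and
\begin{equation}\label{lap}
\widehat{\pa_\nu u}(p)=\mathcal N(p,p^\alpha)\hat f(p),\qquad\operatorname{Re}p>\gamma.
\end{equation}
In particular, two media have the same map $\Lambda_{S,R}$ if they have the same $\mathcal N(p,p^\alpha)\varphi|_R$ for all $\varphi\in C_0^\infty(S)$ and all large real $p$.
\end{lem}

\begin{proof}
For $\operatorname{Re}p\geq1$ and $v\in H^2(M)\cap H^1_0(M)$ we have, in $L^2(M)$,
$$\operatorname{Re}\big(\bar p\,\langle L(p,p^\alpha)v,v\rangle\big)\geq\operatorname{Re}p\,\big(\|\nabla v\|^2+(\min\rho)|p|^2\|v\|^2\big)-C|p|^2\|v\|^2.$$
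If $\operatorname{Re}p\geq\gamma$ with $\gamma$ large, the right-hand side is at least $\|\nabla v\|^2+|p|^2\|v\|^2$. Hence $L(p,p^\alpha)$ is invertible in this half-plane. By elliptic regularity, its inverse is polynomially bounded in $p$ on each $H^k(M)$.

Let $U(p)$ solve $L(p,p^\alpha)U=0$ with boundary value $\hat f(p)$. It is holomorphic in $p$ and decays faster than any power of $|p|$ in each $H^k(M)$. Its inverse Laplace transform $u$ is therefore smooth and vanishes for $t\leq0$, and all derivatives of $u$ are $O(e^{\gamma t})$. Since $\widehat{\pa_t^\alpha u}=p^\alpha\hat u$, the function $u$ solves \eqref{eq1} and satisfies \eqref{lap}.

For uniqueness, let $f=0$ and $E(t)=\int_M(\rho|\pa_tu|^2+|\nabla u|^2+|u|^2)\,dV_g$. On a bounded time interval, Young's inequality bounds the norm of $\pa_t^\alpha u$ in $L^2((0,t)\times M)$ by a constant times that of $\pa_tu$. Thus $E(t)\leq C\int_0^tE(s)\,ds$, and $E=0$. The last assertion follows from the injectivity of the Laplace transform.
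\end{proof}

\subsection{Intermediate results}
This subsection is needed only for Theorem~\ref{t4}. We quote two known results. The first is elliptic unique continuation \cite{A}.

\begin{thm}\label{uc}
Let $\Omega\subset M$ be connected and relatively open, let $q\in C^\infty(\Omega;\C)$, and let $v\in C^\infty(\Omega)$ solve $(-\Delta_g+q)v=0$. If $v$ vanishes on a nonempty open subset of $\Omega$, or if $v=\pa_\nu v=0$ on a nonempty open subset of $\Omega\cap\pa M$, then $v=0$.
\end{thm}

The second is the boundary control theorem for data on one patch. See \cite{BK,KK}, \cite[Section 4.4]{KKL} and \cite{KOP}.

\begin{thm}\label{bc}
Let $(M_j,g_j)$, $j=1,2$, be compact and connected, and let $c_j\in C^\infty(M_j;\R)$. Suppose that the boundaries share a nonempty open set $S$, with the same induced metric. If the operators $\pa_t^2-\Delta_{g_j}+c_j$ have the same map $\Lambda_{S,S}$, there is an isometry $\Phi:M_1\to M_2$ with $\Phi|_S=\mathrm{id}$ and $c_1=c_2\circ\Phi$.
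\end{thm}

We also need to continue \eqref{lap} to the negative real axis.

\begin{lem}\label{l2}
Let $b\geq0$ and $b\not\equiv0$. Then $L(e^\zeta,e^{\alpha\zeta})$ is invertible when $\operatorname{Im}\zeta=\pm\pi$. For $\varphi\in C^\infty(\pa M)$, the map $\zeta\mapsto\mathcal N(e^\zeta,e^{\alpha\zeta})\varphi\in L^2(\pa M)$ is meromorphic on $\C$ and has no pole on these two lines.
\end{lem}

\begin{proof}
The family $L(e^\zeta,e^{\alpha\zeta})$ is entire, and it is invertible for large real $\zeta$. Its inverse is meromorphic by the analytic Fredholm theorem. If $\operatorname{Im}\zeta=\pm\pi$, then $p=e^\zeta$ is real and $z=e^{\alpha\zeta}$ is not. An element $v$ of the kernel satisfies
$$0=\operatorname{Im}\langle L(p,z)v,v\rangle=\operatorname{Im}z\int_Mb|v|^2\,dV_g.$$
So $v$ vanishes where $b>0$, and $v=0$ by Theorem~\ref{uc}.
\end{proof}

\section{Construction of layered media}\label{s4}

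\subsection{Transfer matrices}
Let $\eta>0$ and $q$ be smooth functions on an interval $[s_0,s_1]$, where $q$ may be complex. Let $g=ds^2+\eta(s)^2h$, and let $Y\neq0$ satisfy $-\Delta_hY=\mu Y$ on $N$. Then $v(s)Y$ is annihilated by $-\Delta_g+q$ if and only if
\begin{equation}\label{ode}
-\eta^{1-n}(\eta^{n-1}v')'+(\mu\eta^{-2}+q)v=0.
\end{equation}
Equivalently, the column vector $\mathbf v=(v,\eta^{n-1}v')$ solves
$$\mathbf v'=A(s)\mathbf v,\qquad A=\begin{pmatrix}0&\eta^{1-n}\\ \eta^{n-1}(\mu\eta^{-2}+q)&0\end{pmatrix}.$$
The \emph{transfer matrix} $T$ of the interval is defined by $\mathbf v(s_0)=T\mathbf v(s_1)$ for all solutions. It belongs to $\SL$, because $A$ has trace zero. If the interval is cut into consecutive pieces, then $T$ is the product of their transfer matrices, from left to right.

Let $J=\operatorname{diag}(1,-1)$. For $T\in\SL$ we set
$$T^\sharp=JT^{-1}J=\begin{pmatrix}T_{22}&T_{12}\\T_{21}&T_{11}\end{pmatrix}.$$
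Then $T^{\sharp\sharp}=T$ and $(TT')^\sharp=T'^\sharp T^\sharp$.

\begin{lem}\label{l3}
Reflecting $\eta$ and $q$ about the midpoint of the interval replaces $T$ by $T^\sharp$.
\end{lem}

\begin{proof}
Since $JAJ=-A$, the function $\tilde{\mathbf v}(s)=J\mathbf v(s_0+s_1-s)$ solves the reflected system. It satisfies $\tilde{\mathbf v}(s_0)=JT^{-1}J\tilde{\mathbf v}(s_1)$.
\end{proof}

\subsection{Products with the same off-diagonal entries}
We write $T\sim T'$ if $T_{12}=T'_{12}$ and $T_{21}=T'_{21}$. Note that
\begin{equation}\label{sim}
T^\sharp\sim T\qquad\text{and}\qquad DTD\sim T\quad\text{for every diagonal }D\in\SL.
\end{equation}
We call $B\in\SL$ \emph{balanced} if $B^\sharp=B$, that is, if $B_{11}=B_{22}$.

A \emph{word} is a finite sequence $w=w_1\cdots w_\ell$ of letters $0$ and $1$. Given matrices $P_0,P_1$, we put $w(P_0,P_1)=P_{w_1}\cdots P_{w_\ell}$. The \emph{mirror word} $w^\sharp$ is obtained by reading $w$ backwards and exchanging the two letters. Thus
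\begin{equation}\label{mir}
w^\sharp(X,X^\sharp)=w(X,X^\sharp)^\sharp,\qquad X\in\SL.
\end{equation}

\begin{definition}
Let $\mathcal W$ be a set of words of the same odd length. We call $\mathcal W$ a \emph{$B$-family} if $w(B_0,B_1)\sim w'(B_0,B_1)$ for all $w,w'\in\mathcal W$ and all balanced $B_0,B_1$. We call it an \emph{$X$-family} if $w(X,X^\sharp)\sim w'(X,X^\sharp)$ for all $w,w'\in\mathcal W$ and all $X\in\SL$.
\end{definition}

We need $X$-families which contain more than a word and its mirror. They come from two injective substitutions. The substitution $\Theta$ replaces each letter by three letters, according to the parity of its position:
$$\text{odd positions: }0\mapsto001,\ \ 1\mapsto100;\qquad\text{even positions: }0\mapsto011,\ \ 1\mapsto110.$$
The substitution $\Xi$ applies $0\mapsto001$, $1\mapsto100$ in every position.

\begin{lem}\label{l4}
\textup{(i)} If $\mathcal W$ is a $B$-family, then $\Theta\mathcal W\cup(\Theta\mathcal W)^\sharp$ is an $X$-family with $2|\mathcal W|$ elements.

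\textup{(ii)} If $\mathcal W$ is an $X$-family, then $\Xi\mathcal W$ is a $B$-family with $|\mathcal W|$ elements.
\end{lem}

\begin{proof}
Both substitutions triple the length, which therefore stays odd. We prove (i) in three steps.

\textbf{Step 1.} For $X\in\SL$, put $Z_0=XXX^\sharp$ and $Z_1=X^\sharp XX$. We claim that $Z_0$ and $Z_1$ have the same diagonal. The Cayley--Hamilton identity $X^2=(\operatorname{tr}X)X-I$ gives
$$Z_0-Z_1=(\operatorname{tr}X)(XX^\sharp-X^\sharp X).$$
The matrices $XX^\sharp$ and $X^\sharp X$ are balanced and have the same trace, so their diagonals coincide. This proves the claim. We denote the common diagonal entries of $Z_0$ and $Z_1$ by $d_1$ and $d_2$.

\textbf{Step 2.} Suppose first that $d_1d_2\neq0$. Choose $\kappa$ with $\kappa^4=d_1/d_2$, and let $D=\operatorname{diag}(\kappa,\kappa^{-1})$. Both matrices $B_i=D^{-1}Z_iD^{-1}$, $i=0,1$, are then balanced. Since $D^\sharp=D^{-1}$, we have
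$$Z_i=DB_iD,\qquad Z_i^\sharp=D^{-1}B_iD^{-1}.$$
The matrices $Z_0,Z_1,Z_0^\sharp,Z_1^\sharp$ are the values at $(X,X^\sharp)$ of the words $001$, $100$, $011$, $110$. For a word $w$ of odd length $\ell$, the inner diagonal factors therefore cancel:
\begin{equation}\label{key}
(\Theta w)(X,X^\sharp)=Z_{w_1}Z_{w_2}^\sharp Z_{w_3}\cdots Z_{w_{\ell-1}}^\sharp Z_{w_\ell}=D\,w(B_0,B_1)\,D.
\end{equation}
By \eqref{sim} and the hypothesis, $(\Theta w)(X,X^\sharp)\sim(\Theta w')(X,X^\sharp)$ for $w,w'\in\mathcal W$.

The function $d_1d_2$ is holomorphic on the connected manifold $\SL$ and equals $1$ at $X=I$. It is thus nonzero on a dense set, and the last relation extends to all $X$ by continuity. By \eqref{sim} and \eqref{mir}, we may also add the mirror words to the family.

\textbf{Step 3.} Since $\ell$ is odd, every word of $\Theta\mathcal W$ begins and ends with $001$ or $100$. Its mirror then begins with $011$ or $110$. Hence $\Theta\mathcal W$ and $(\Theta\mathcal W)^\sharp$ are disjoint, which completes the proof of (i).

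For (ii), let $B_0,B_1$ be balanced and put $X=B_0B_0B_1$. Then $X^\sharp=B_1B_0B_0$, so that $(\Xi w)(B_0,B_1)=w(X,X^\sharp)$.
\end{proof}

\begin{prop}\label{p1}
\textup{(i)} For every $m$, there is an $X$-family of $m$ words, no two of which are mirrors of each other.

\textup{(ii)} For every $k\geq0$, there is an $X$-family $\{w,w'\}$ of length $6k+9$ such that $w$ and $w'$ have the same first $3k$ and the same last $3k$ letters, and the words $w,w',w^\sharp,w'^\sharp$ are distinct.
\end{prop}

\begin{proof}
Reversing the order in a product $T$ of balanced matrices gives $T^\sharp$. By \eqref{sim}, the two words $0^k\,001\,0^k$ and $0^k\,100\,0^k$ form a $B$-family, where $0^k$ stands for $k$ zeros. By Lemma~\ref{l4}(i), their images under $\Theta$ satisfy (ii).

Starting from this $B$-family, we apply the two parts of Lemma~\ref{l4} alternately. We obtain $X$-families with $4,8,16,\dots$ elements. Keeping one word from each pair $\{w,w^\sharp\}$ gives (i).
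\end{proof}

\subsection{Layered media for the main results}
Fix a nonnegative function $\beta\in C_0^\infty(0,1)$ which is not symmetric about $\frac12$. For a word $w$ of length $\ell$, define $\beta_w\in C_0^\infty(0,1)$ on the cell $[\frac{i-1}\ell,\frac i\ell]$, $1\leq i\leq\ell$, by
$$\beta_w(s)=\begin{cases}\beta(\ell s-i+1)&\text{if }w_i=0,\\ \beta(i-\ell s)&\text{if }w_i=1.\end{cases}$$
Distinct words of the same length give distinct functions, and $\beta_{w^\sharp}(s)=\beta_w(1-s)$.

\begin{prop}\label{p2}
Let $\delta\geq0$ and $\mu,q_0,q_1\in\C$. Let $T^w$ be the transfer matrix of \eqref{ode} on $[0,1]$ for $\eta=1+\delta\beta_w$ and $q=q_0+q_1\beta_w$. If $w$ and $w'$ belong to the same $X$-family, then $T^w\sim T^{w'}$.
\end{prop}

\begin{proof}
All cells with letter $0$ have the same transfer matrix $X$. By Lemma~\ref{l3}, those with letter $1$ have transfer matrix $X^\sharp$. Hence $T^w=w(X,X^\sharp)$ and $T^{w'}=w'(X,X^\sharp)$.
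\end{proof}

Given $\delta\geq0$ and vectors $P,Q\in\R^4$, we associate to $w$ the medium
\begin{equation}\label{med}
g_w=ds^2+(1+\delta\beta_w(s))^2h,\qquad(\rho,a,b,c)=P+\beta_w(s)Q,
\end{equation}
provided that $\rho>0$. For this medium, $L(p,p^\alpha)=-\Delta_{g_w}+q_0+q_1\beta_w$, where the constants $q_0,q_1$ do not depend on $w$. We use \eqref{med} on $[0,1]\times N$. We also use it on $(\R/2\Z)\times N$, after extending $\beta_w$ to an even function of period $2$.

\section{Proof of the main results}\label{s5}

\subsection{From transfer matrices to data}
Let $(Y_k)$ be a real orthonormal basis of eigenfunctions of $-\Delta_h$, with eigenvalues $\mu_k$ and with the Dirichlet condition if $\pa N\neq\emptyset$. For a function $U$ on the product, we write $U_k(s)=\int_NU(s,\cdot)Y_k\,dV_h$.

\begin{lem}\label{l5}
Let $M,S,R$ be as in Theorem~\ref{t1}, and fix $\delta,P,Q$ and $\alpha$. The media \eqref{med} associated to the words of an $X$-family all have the same map $\Lambda_{S,R}$.
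\end{lem}

\begin{proof}
Let $p$ be real and large. Let $U$ solve $L(p,p^\alpha)U=0$, with $U=\varphi$ on $S$ and $U=0$ on $R$. Then $U_k$ solves \eqref{ode} with $\mu=\mu_k$. Since $U_k(1)=0$ and $\eta(1)=1$, the definition of the transfer matrix gives
$$\int_N\varphi Y_k\,dV_h=T^w_{12}\,U_k'(1).$$
The choice $\varphi=Y_k$ shows that $T^w_{12}\neq0$. By Proposition~\ref{p2}, the numbers $U'_k(1)$ do not depend on $w$. They are the Fourier coefficients of $\mathcal N(p,p^\alpha)\varphi|_R$, so Lemma~\ref{l1} applies.
\end{proof}

\begin{lem}\label{l6}
Let $M,\mathcal S,\mathcal R$ be as in Theorem~\ref{t3}, and fix $\delta,P,Q$ and $\alpha$. Let $\{w,w'\}$ be an $X$-family such that $\beta_w=\beta_{w'}$ on $\mathcal S\cup\mathcal R$. If $p$ is real and large and $F\in L^2(M)$ vanishes outside $\mathcal S$, then $L(p,p^\alpha)^{-1}F|_{\mathcal R}$ is the same for the two media.
\end{lem}

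\begin{proof}
The reflection $s\mapsto-s$ preserves both media and both sets. We may thus assume that $F$, and hence $U=L(p,p^\alpha)^{-1}F$, is odd or even in $s$. At $s=0$ and $s=1$ we then have $U_k=0$ in the odd case, and $U_k'=0$ in the even case.

Let $v$ solve \eqref{ode} with $\mu=\mu_k$ and
\begin{equation}\label{init}
(v,v')(0)=(0,1)\ \text{ in the odd case},\qquad(v,v')(0)=(1,0)\ \text{ in the even case}.
\end{equation}
From $\mathbf v(1)=(T^w)^{-1}\mathbf v(0)$ we get
\begin{equation}\label{end}
v(1)=-T^w_{12}\ \text{ in the odd case},\qquad v'(1)=-T^w_{21}\ \text{ in the even case}.
\end{equation}
This number is not zero, since otherwise $vY_k$ would extend to an element of the kernel of $L(p,p^\alpha)$. We multiply the equation for $U_k$ by $\eta^{n-1}v$ and integrate by parts. This gives
$$\int_0^{1/2-\varepsilon}F_k\,v\,\eta^{n-1}ds=\begin{cases}T^w_{12}\,U_k'(1)&\text{in the odd case},\\-T^w_{21}\,U_k(1)&\text{in the even case}.\end{cases}$$
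The left-hand side is the same for both media, because they agree on $[0,\frac12-\varepsilon]$. By Proposition~\ref{p2}, the Cauchy data of $U_k$ at $s=1$ are then the same. For $|s-1|<\frac12-\varepsilon$, the two functions $U_k$ solve the same homogeneous equation \eqref{ode}, so they coincide there.
\end{proof}

\subsection{Proof of Theorems~\ref{t1} and~\ref{t2}}
Let $\mathcal W$ be a family of $m$ words given by Proposition~\ref{p1}(i).

\textbf{Proof of Theorem~\ref{t1}.}
We take the metrics $g_w$, $w\in\mathcal W$, with $\delta>0$. They equal $ds^2+h$ near $\pa M$, and they converge to this metric in $C^\infty$ as $\delta\to0$. Lemma~\ref{l5} with $Q=0$ gives \eqref{same} for all constant coefficients and all $\alpha$.

An isometry from $(M,g_w)$ onto $(M,g_{w'})$ either preserves or exchanges the two boundary components. For both metrics, $s$ is the distance to $S$ and $1-s$ is the distance to $R$. The isometry therefore maps each slice $\{s\}\times N$ onto $\{s\}\times N$ in the first case, and onto $\{1-s\}\times N$ in the second. The volume of the slice for $g_w$ is $(1+\delta\beta_w(s))^{n-1}\operatorname{vol}(N)$. Hence $\beta_w=\beta_{w'}$ or $\beta_w=\beta_{w'^\sharp}$. By the choice of $\mathcal W$, this forces $w=w'$.\qed

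\medskip
\textbf{Proof of Theorem~\ref{t2}.}
For (i), let $\rho_w(x)=|x|^{-2}(1+\beta_w(\log|x|))$. Write $x=e^sy$, with $y$ in the unit sphere $(N,h)$, and put $u=e^{-(n-2)s/2}\tilde u$. The equation $\rho_w\pa_t^2u-\Delta u=0$ becomes
$$(1+\beta_w)\pa_t^2\tilde u-\pa_s^2\tilde u-\Delta_h\tilde u+\tfrac14(n-2)^2\tilde u=0,$$
which is of the form \eqref{med} with $\delta=0$. On $S$ we have $u=\tilde u$. On $R$ we have $\tilde u=0$ and $\pa_\nu u=e^{-n/2}\pa_s\tilde u$. Lemma~\ref{l5} thus gives \eqref{same}.

The travel time metric is $(1+\beta_w)(ds^2+h)$, and the distance to $S$ is $\tau(s)=\int_0^s(1+\beta_w)^{1/2}$. The volumes of its level sets determine $\beta_w$ as a function of $\tau$. The relation $ds=(1+\beta_w)^{-1/2}d\tau$ then determines it as a function of $s$. As above, an isometry between two of these metrics forces $w=w'$.

For (ii), we take the functions $\beta_w$, $w\in\mathcal W$. We apply Lemma~\ref{l5} with $\delta=0$, and with $Q=(0,1,0,0)$ or $Q=(0,0,1,0)$. An isometry of $ds^2+h$ acts on the slices by $s\mapsto s$ or by $s\mapsto1-s$, so it relates no two of these functions.\qed

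\subsection{Proof of Theorem~\ref{t3}}
Take $w,w'$ from Proposition~\ref{p1}(ii), with $k$ so large that $3k/(6k+9)\geq\frac12-\varepsilon$. Let $g_1=g_w$ and $g_2=g_{w'}$, with $\delta>0$ small. These metrics agree on $\mathcal S\cup\mathcal R$.

\subsubsection{Equality of the data}
By separation of variables and parity, $-\Delta_{g_w}$ has an orthogonal basis of eigenfunctions $vY_k$. Here $v$ solves \eqref{ode} with $\mu=\mu_k$ and $q=-\lambda$, and is normalized by \eqref{init}. By \eqref{end}, the eigenvalue $\lambda$ ranges over the zeros of $T^w_{12}$ in the odd case, and over those of $T^w_{21}$ in the even case. These zeros are the same for $w'$, by Proposition~\ref{p2}. The corresponding functions $v$ agree for $|s|<\frac12-\varepsilon$. This proves (i).

By Lemma~\ref{l6}, the functions $(-\Delta_{g_j}-\lambda)^{-1}F$ agree on $\mathcal R$ for large negative $\lambda$. They are meromorphic in $\lambda$, so their residues agree on $\mathcal R$ too. Up to sign, these residues are the projections of $F$ onto the eigenspaces. Summing over the eigenvalues gives (ii).

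For (iii), extend $\varphi\in C_0^\infty(S)$ to a smooth function $\tilde\varphi$ supported in $\mathcal S$. The function $F=L(p,p^\alpha)\tilde\varphi$ is the same for both media. The solution with boundary value $\varphi$ is $\tilde\varphi-L(p,p^\alpha)^{-1}F$. We conclude by Lemmas~\ref{l6} and~\ref{l1}.

\subsubsection{The metrics are not isometric}
Let $\eta=1+\delta\beta_w$. The scalar curvature of $g_w$ is the function of $s$ given by
$$\frac{\operatorname{Scal}_h}{\eta^2}-2(n-1)\frac{\eta''}\eta-(n-1)(n-2)\frac{\eta'^2}{\eta^2}.$$
It is not constant. Otherwise $\eta$ would solve a second order differential equation which is also solved by the constant $1$, and $\eta=1$ near $s=0$ would give $\eta\equiv1$.

Suppose that $\Phi:(M,g_w)\to(M,g_{w'})$ is an isometry. By Sard's theorem, the scalar curvature attains a regular value. For each metric, the corresponding level set is a finite union of slices. So $\Phi$ maps some slice $\{s_0\}\times N$ onto a slice $\{s_1\}\times N$. Following the normal geodesics, we see that it maps $\{s_0+t\}\times N$ onto $\{s_1\pm t\}\times N$ for all $t$, with a fixed sign. Comparing volumes and using evenness, we find that $\beta_{w'}$ is a translate of $\beta_w$.

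Let $\theta$ be the least period of $\beta_w$. If a translate $\beta_w(\cdot+t)$ is even, then $2t$ is a period. Hence $\beta_w$ has at most two even translates, given by $t=0$ and $t=\theta/2$. We already know two distinct ones, namely $\beta_w$ and $\beta_w(\cdot+1)=\beta_{w^\sharp}$. So $w'\in\{w,w^\sharp\}$, which contradicts Proposition~\ref{p1}(ii).\qed

\subsection{Proof of Theorem~\ref{t4}}
We write $b=b_1=b_2$. For $r>0$, put
$$z_\pm=r^\alpha e^{\pm i\pi\alpha},\qquad L_j^\pm=L_j(-r,z_\pm).$$
These operators are invertible by Lemma~\ref{l2}. On $\omega$ they do not depend on $j$, and $L_j^-$ is the complex conjugate of $L_j^+$. Since $K$ is a ball and $n\geq2$, the sets $\omega\setminus K$ and $M_j\setminus K$ are connected.

Let $\psi_1\in C_0^\infty(R)$, and define $\psi_2\in C_0^\infty(R)$ by $\psi_2\,d\sigma_2=\psi_1\,d\sigma_1$. Let $U_j^\pm$ solve $L_j^\pm U_j^\pm=0$ with boundary value $\psi_j$. For $\varphi\in C_0^\infty(S)$, let $V_j$ solve $L_j^+V_j=0$ with boundary value $\varphi$.

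\subsubsection{Solutions issued from the receivers}
We first prove that
\begin{equation}\label{U}
U_1^\pm=U_2^\pm\quad\text{on }\omega.
\end{equation}
Take $f=\chi(t)\varphi(x)$, where $\chi\in C_0^\infty(0,\varepsilon)$ is nonnegative and not zero. By \eqref{t4a}, the function $t\mapsto\int_R(\Lambda^1_{S,R}f-\Lambda^2_{S,R}f)\psi_1\,d\sigma_1$ vanishes for $t>t_0$. Its Laplace transform $E$ is therefore entire. By \eqref{lap} and \eqref{sym}, we have
$$\hat\chi(e^\zeta)\int_S\varphi\,\big(\mathcal N_1(e^\zeta,e^{\alpha\zeta})\psi_1-\mathcal N_2(e^\zeta,e^{\alpha\zeta})\psi_2\big)\,d\sigma=E(e^\zeta)$$
for large real $\zeta$. By Lemma~\ref{l2}, this identity extends to $\zeta=\log r\pm i\pi$. At both points $e^\zeta=-r$, and $\hat\chi(-r)>0$. Since $\varphi$ is arbitrary, the functions $e_\pm=(U_1^\pm-U_2^\pm)|_\omega$ satisfy $\pa_\nu e_+=\pa_\nu e_-$ on $S$.

Both functions vanish on $S$, and they solve the same equation in $\omega\setminus K$. By Theorem~\ref{uc} they coincide there, so they have the same Cauchy data on $\pa K$. Green's formula in $K$ now gives
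$$\operatorname{Im}z_+\int_Kb|e_+|^2dV_g=\operatorname{Im}\int_{\pa K}\overline{e_+}\,\pa_\nu e_+\,d\sigma=\operatorname{Im}z_-\int_Kb|e_-|^2dV_g.$$
(This is the flux argument which excludes real transmission eigenvalues for absorbing media \cite{CK}.) As $\operatorname{Im}z_+=-\operatorname{Im}z_->0$, both integrals over $K$ vanish. Thus $e_\pm=0$ where $b>0$, and Theorem~\ref{uc} gives \eqref{U}.

\subsubsection{Transfer of data}
The function $W_j=U_j^+-U_j^-$ vanishes on $\pa M_j$ and satisfies $L_j^+W_j=-(z_+-z_-)bU_j^-$. By \eqref{green},
$$(z_+-z_-)\int_KbV_jU_j^-\,dV_g=\int_S\varphi\,\pa_\nu W_j\,d\sigma.$$
Put $v=(V_1-V_2)|_\omega$. Subtracting these two identities and using \eqref{U}, we obtain
\begin{equation}\label{ortho}
\int_Kb\,v\,U_1^-\,dV_g=0\qquad\text{for all }\psi_1\in C_0^\infty(R).
\end{equation}
Let $W=(L_1^-)^{-1}(bv)$. By \eqref{green} and \eqref{ortho}, $\pa_\nu W=0$ on $R$. Theorem~\ref{uc} in $M_1\setminus K$ shows that $W$ is supported in $K$. Since $L_1^-\bar v=0$ in $\omega$, it follows that
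$$\int_Kb|v|^2\,dV_g=\int_\omega\bar v\,L_1^-W\,dV_g=0.$$
By Theorem~\ref{uc} again,
\begin{equation}\label{V}
V_1=V_2\quad\text{on }\omega.
\end{equation}
Hence the functions $\mathcal N_j(e^\zeta,e^{\alpha\zeta})\varphi|_S$, $j=1,2$, agree on the line $\operatorname{Im}\zeta=\pi$. By Lemma~\ref{l2} they agree for large real $\zeta$, and Lemma~\ref{l1} gives $\Lambda^1_{S,S}=\Lambda^2_{S,S}$.

\subsubsection{Recovery of the manifold}
Assume now that $a_1=a_2=0$. We first remove the absorber. Let $F$ be smooth and supported in $K$. By \eqref{green} and \eqref{V}, the functions $(L_j^+)^{-1}F$ have the same Cauchy data on $S$. By Theorem~\ref{uc},
\begin{equation}\label{G}
(L_1^+)^{-1}F=(L_2^+)^{-1}F\quad\text{on }\omega.
\end{equation}
Take $r$ so large that the operators $L_j^0=-\Delta_{g_j}+r^2+c_j=L_j^+-z_+b$ are invertible. Let $V_1^0$ solve $L_1^0V_1^0=0$ with boundary value $\varphi$, and put $F=z_+bV_1^0$. Then $V_1^0=V_1+(L_1^+)^{-1}F$. By \eqref{V} and \eqref{G}, the function $V_2^0=V_2+(L_2^+)^{-1}F$ equals $V_1^0$ on $\omega$. It has boundary value $\varphi$, and $L_2^0V_2^0=F-z_+bV_2^0=0$.

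Thus $L_1^0$ and $L_2^0$ have the same DN map on $S$ for all large $r$. By Lemma~\ref{l1}, the operators $\pa_t^2-\Delta_{g_j}+c_j$ have the same map $\Lambda_{S,S}$. Theorem~\ref{bc} provides an isometry $\Phi$ with $\Phi|_S=\mathrm{id}$ and $c_1=c_2\circ\Phi$.

It remains to identify $\Phi$ on $\omega$ and on $R$. Two isometric embeddings of the connected set $\omega$ into $M_2$ which agree on $S$ coincide, so $\Phi|_\omega=\mathrm{id}$. The functions $U_1^+$ and $U_2^+\circ\Phi$ then solve the same equation on $M_1$, and they agree on $\omega$ by \eqref{U}. Hence they agree everywhere, and $\psi_1=\psi_2\circ\Phi$. The functions $\psi_1$ and $\psi_2$ have the same support, which can be chosen in any neighborhood of any point of $R$. Therefore $\Phi|_R=\mathrm{id}$.\qed

\appendix
\section{Appendix}

The shortest pair produced by Proposition~\ref{p1} consists of the words
$$w=001\,011\,100,\qquad w'=100\,011\,001.$$
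Nine layers thus suffice for a counterexample to \textbf{(IP)}. As an illustration of Lemma~\ref{l4}, for $X=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ one finds
$$w(X,X^\sharp)=\begin{pmatrix}2824&1787\\1781&1127\end{pmatrix},\qquad w'(X,X^\sharp)=\begin{pmatrix}1288&1787\\1781&2471\end{pmatrix}.$$
The off-diagonal entries, which govern transmission from $S$ to $R$, are equal. The diagonal entries, which enter the maps $\Lambda_{S,S}$ and $\Lambda_{R,R}$, are not.

We also record what the construction says about semiclassical spectra in one dimension.

\begin{thm}
For every $m$, there are real potentials $q_1,\dots,q_m\in C_0^\infty(0,1)$, pairwise distinct even up to reflection, with the following property. For every $\hbar>0$, the operators $-\hbar^2\pa_s^2+q_j$ on $(0,1)$ have the same Dirichlet spectrum and the same Neumann spectrum.
\end{thm}

\begin{proof}
Take the functions $\beta_w$, for $w$ in a family given by Proposition~\ref{p1}(i). Consider \eqref{ode} with $\eta=1$, $\mu=0$ and $q=\hbar^{-2}(\beta_w-\lambda)$. By \eqref{end}, $\lambda$ is a Dirichlet eigenvalue if and only if $T^w_{12}=0$, and a Neumann eigenvalue if and only if $T^w_{21}=0$. Proposition~\ref{p2} completes the proof.
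\end{proof}

\end{document}
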